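\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp omega results by pigeonholing]{A pigeonhole proof of the sharp omega results for the divisor and circle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lamzouri's $\Omega_+$ result for the divisor problem and his $\Omega_-$ result for the circle problem, both of which are conjectured to be best possible. In place of the resonance method and the sectorial kernel, we use the pigeonhole principle and an identity for three complex numbers. In place of the Selberg--Delange method, we use the size of an Euler product on the real axis.
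\end{abstract}

\subjclass[2020]{Primary 11N56; Secondary 11P21, 11L03}

\maketitle

\section{Introduction}

Let $r(n)$ count the representations of $n$ as a sum of two squares, and let $d(n)$ count its divisors. The circle problem of Gauss and the divisor problem of Dirichlet concern the size of
$$
P(x):=\sum_{n\leq x}r(n)-\pi x
\quad\text{and}\quad
\Delta(x):=\sum_{n\leq x}d(n)-x(\log x+2\gamma-1),
$$
where $\gamma$ is Euler's constant. Both are expected to be $O_\eps(x^{1/4+\eps})$, and omega results measure how far they can exceed $x^{1/4}$. For $g>0$, the notations $f=\Omega_+(g)$, $f=\Omega_-(g)$ and $f=\Omega(g)$ mean that $f/g$, $-f/g$ and $|f|/g$, respectively, have positive upper limit at infinity. We abbreviate $\log\log x$ to $\log_2x$ and $\log\log\log x$ to $\log_3x$.

Hardy \cite{Har} proved in 1916 that
$$
\Delta(x)=\Omega_+\big((x\log x)^{1/4}\log_2x\big)
\quad\text{and}\quad
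P(x)=\Omega_-\big((x\log x)^{1/4}\big),
$$
and in 1981 Hafner \cite{Haf} gained a power of $\log_2x$ in each estimate. In 2003, Soundararajan \cite{Sound} reached the exponents of $\log_2x$ that are believed to be correct, but with an extra factor $(\log_3x)^{-5/8}$ and with no information on the sign. Sourmelidis \cite{Sour} and Mahatab \cite{Ma} improved this factor to $(\log_3x)^{-3/8}$. Recently Lamzouri \cite{Lam} removed it and recovered the signs, obtaining the following bounds, which he conjectures to be sharp.

\begin{thm}[Lamzouri]\label{Thm:Omega}
As $x\to\infty$,
$$
\Delta(x)=\Omega_+\left((x\log x)^{1/4}(\log_2 x)^{\frac34(2^{4/3}-1)}\right)
$$
and
$$
P(x)=\Omega_-\left((x\log x)^{1/4}(\log_2 x)^{\frac34(2^{1/3}-1)}\right).
$$
\end{thm}

Our purpose is to give a simpler proof of this theorem. As in the earlier works, Vorono\"i's formula reduces the problem to finding a large value of a cosine sum with non-negative coefficients and phase $\pm\pi/4$. Following Soundararajan and Lamzouri, we aim for a value comparable to the sum of the $M$ largest coefficients, where $M\asymp\log x$. Lamzouri finds such a value by integrating against a product resonator and the density of a Gamma distribution, chosen so that its Fourier transform stays in a sector. He then estimates the largest coefficients by a theorem of Balasubramanian and Ramachandra \cite{BaRa}, whose proof by the Selberg--Delange method has to be adapted for $r(n)$. The extension to number fields by Karak and Mahatab \cite{KaMa} rests on the same tools. We need none of them.

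We go back instead to Diophantine approximation. Soundararajan aligns $M$ chosen terms at a point $t$, and controls the other terms by averaging over $t,2t,\dots,Lt$. The alignment must then be accurate to $1/(6L)$, so that $t$ has to be sought among $(6L)^M$ candidates. We observe that the averaging does not require an arithmetic progression: the differences of any $L$ points will do. It is therefore enough to put $L$ points in one of $16^M$ boxes, which takes only $16^ML$ candidates. The phase is handled by listing these points in increasing order and cutting the list repeatedly into thirds. This leads to the following inequality.

\begin{thm}\label{Thm:Box}
Let $f(1),\dots,f(N)$ be non-negative, let $\lambda_1,\dots,\lambda_N$ be real, and let $\M\subset\{1,\dots,N\}$ have $M$ elements. For every $Y>0$ and every integer $k\geq1$ there is a point $t\in[Y,\,3^k16^MY]$ at which
$$
\sum_{n\leq N}f(n)\cos\left(2\pi\lambda_nt+\frac\pi4\right)
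\geq\frac13\sum_{m\in\M}f(m)-2\left(\frac23\right)^k\sum_{n\leq N}f(n).
$$
\end{thm}

The frequencies may be negative, so the phase $-\pi/4$ is covered too. This result takes the place of the auxiliary inequality \cite[Theorem 1.2]{Lam}, which allows general phases and has a sharper error term, neither of which is needed for Theorem \ref{Thm:Omega}.

The second simplification concerns the coefficients. An omega result requires the $M$ largest of them to be large only for infinitely many $M$, and this follows by summing their $4/3$-th powers, which are multiplicative. Apart from elementary facts, the only result we quote is the classical truncated Vorono\"i formula, stated as Lemma \ref{Lem:Voronoi}. The remarks that close Sections \ref{Sec:Box} and \ref{Sec:App} are not used in the proof.

\section{Proof of Theorem \ref{Thm:Box}}\label{Sec:Box}

\subsection{Exponential sums on a difference set}
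Write $e(\alpha):=e^{2\pi i\alpha}$, and let
\begin{equation}\label{Eq:G}
G(t):=\sum_{n\leq N}g(n)e(\lambda_nt),\qquad g(n)\geq0.
\end{equation}
For any real $t_1,\dots,t_L$ with $L\geq2$, the sum $\sum_{j,\ell}G(t_\ell-t_j)$ is non-negative, and so $\re G(t_\ell-t_j)\geq-G(0)/(L-1)$ for some $j<\ell$. This observation is classical; it is the reason why difference sets are van der Corput sets (see Kamae and Mend\`es France \cite{KMF}). We need a version in which $G$ is rotated by $\pi/4$. It comes from the identity
\begin{multline}\label{Eq:Identity}
|u+v+w|^2+|u+iv-w|^2\\
=2\big(|u|^2+|v|^2+|w|^2\big)+2\re\big((1+i)(v\bar u+w\bar v)\big),
\end{multline}
valid for all complex $u,v,w$. To verify it, note that the cross terms of the two squares are $2\re(v\bar u+w\bar v+w\bar u)$ and $2\re(iv\bar u+iw\bar v-w\bar u)$.

\begin{pro}\label{Pro:Differences}
Let $G$ be as in \eqref{Eq:G} and let $k\geq1$. For any real numbers $t_1,\dots,t_{3^k}$ there are indices $j<\ell$ such that
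$$
\re\big((1+i)G(t_\ell-t_j)\big)\geq-\frac94\left(\frac23\right)^kG(0).
$$
\end{pro}

\begin{proof}
Let $-\eta$ be the maximum of the left-hand side over $j<\ell$. We may assume that $\eta>0$. For a block $I$ of consecutive indices put
$$
z_I(n):=\sum_{j\in I}e(\lambda_nt_j)
\quad\text{and}\quad
Q(I):=\sum_{n\leq N}g(n)|z_I(n)|^2.
$$
Let $Q_h$ be the maximum of $Q(I)$ over the blocks of length $3^h$, so that $Q_0=G(0)$.

Cut a block $I$ of length $3^{h+1}$ into its thirds $U,V,W$, from left to right. Then
$$
\sum_{n\leq N}g(n)z_V(n)\overline{z_U(n)}=\sum_{j\in U}\sum_{\ell\in V}G(t_\ell-t_j).
$$
The right-hand side has $9^h$ terms, all with $j<\ell$, and the same holds for the pair $V,W$. Apply \eqref{Eq:Identity} to $z_U(n),z_V(n),z_W(n)$, discard the second square, multiply by $g(n)$ and sum over $n$. This gives
$$
Q(I)\leq2\big(Q(U)+Q(V)+Q(W)\big)-4\cdot9^h\eta,
$$
and hence
$$
Q_{h+1}\leq6Q_h-4\cdot9^h\eta\qquad(0\leq h<k).
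$$
In particular $Q_{k-1}\leq6^{k-1}G(0)$. The case $h=k-1$ now yields
$$
0\leq Q_k\leq6^kG(0)-4\cdot9^{k-1}\eta,
$$
that is, $\eta\leq\frac94(\frac23)^kG(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Box}}
Divide $[0,1)^M$ into $16^M$ cubes of side $1/16$. To each of the numbers $s=Y,2Y,\dots,3^k16^MY$ attach the vector of fractional parts $(\{\lambda_ms\})_{m\in\M}$. Some cube receives at least $3^k$ of these numbers, say $t_1<\dots<t_{3^k}$. Every difference $t=t_\ell-t_j$ with $j<\ell$ lies in $[Y,3^k16^MY]$, and $\lambda_mt$ is within $1/16$ of an integer for each $m\in\M$. Thus
$$
\cos\left(2\pi\lambda_mt+\frac\pi4\right)\geq\cos\frac{3\pi}8>\frac13\qquad(m\in\M).
$$
Now apply Proposition \ref{Pro:Differences} with $g(n)=0$ for $n\in\M$ and $g(n)=f(n)$ otherwise. Since $1+i=\sqrt2\,e^{i\pi/4}$ and $9/(4\sqrt2)<2$, one of these differences also satisfies
$$
\sum_{\substack{n\leq N\\ n\notin\M}}f(n)\cos\left(2\pi\lambda_nt+\frac\pi4\right)\geq-2\left(\frac23\right)^k\sum_{n\leq N}f(n).
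$$
The theorem follows on adding the two contributions. \qed

\begin{rem}
Proposition \ref{Pro:Differences} has an analogue for every phase $|\beta|<\pi/2$. Take $2^k$ points, suppose that $\re(e^{i\beta}G(t_\ell-t_j))\leq-\eta<0$ whenever $j<\ell$, and cut blocks into halves $U,V$. The cross term $Z=\sum_ng(n)z_V(n)\overline{z_U(n)}$ has $\re(e^{i\beta}Z)\leq0$, so $\re Z\leq|Z\sin\beta|$. With $Q_h$ now referring to blocks of length $2^h$, the Cauchy--Schwarz inequality gives $Q_{h+1}\leq2(1+|\sin\beta|)Q_h$ and $4^{k-1}\eta\leq Q_{k-1}$. Hence $\eta\leq\big(\frac{1+|\sin\beta|}2\big)^{k-1}G(0)$.
\end{rem}

\section{Application to $\Delta(x)$ and $P(x)$}\label{Sec:App}

We use Vorono\"i's formula in its standard truncated form; see \cite[(3.17)]{Iv1} for $\Delta$ and \cite[(1.9)]{Iv2} for $P$. The definitions in these references differ from ours by $O_\eps(x^\eps)$, which does not affect the statement.

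\begin{lem}\label{Lem:Voronoi}
Fix $A,\eps>0$. Uniformly for $x\geq2$ and $2\leq N\leq x^A$,
\begin{align*}
\Delta(x)&=\frac{x^{1/4}}{\pi\sqrt2}\sum_{n\leq N}\frac{d(n)}{n^{3/4}}\cos\left(4\pi\sqrt{nx}-\frac\pi4\right)+O\left(x^\eps+\frac{x^{1/2+\eps}}{\sqrt N}\right),\\
P(x)&=-\frac{x^{1/4}}{\pi}\sum_{n\leq N}\frac{r(n)}{n^{3/4}}\cos\left(2\pi\sqrt{nx}+\frac\pi4\right)+O\left(x^\eps+\frac{x^{1/2+\eps}}{\sqrt N}\right).
\end{align*}
\end{lem}

We treat the two problems together, with the following notation.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cccc}
 & a(n) & \kappa & \lambda_n & E(t)\\ \hline
\text{divisor problem} & d(n) & 2^{4/3} & -2\sqrt n & \pi\sqrt2\,t^{-1/2}\Delta(t^2)\\
\text{circle problem} & r(n)/4 & 2^{1/3} & \sqrt n & -\frac\pi4\,t^{-1/2}P(t^2)
\end{array}
$$
In both cases $a$ is multiplicative and $0\leq a(n)\leq d(n)\leq2\sqrt n$. Put
$$
f(n):=a(n)n^{-3/4}\quad\text{and}\quad\theta:=\tfrac34(\kappa-1).
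$$
Lemma \ref{Lem:Voronoi} with $x=t^2$, $A=2$ and $\eps=1/200$ shows that, for $t\geq2$,
\begin{equation}\label{Eq:E}
E(t)=\sum_{n\leq N}f(n)\cos\left(2\pi\lambda_nt+\frac\pi4\right)+O(1)
\quad\text{if } t^{1.02}\leq N\leq t^4.
\end{equation}
The next proposition supplies the set $\M$.

\begin{pro}\label{Pro:Large}
There is a constant $c>0$ such that, for infinitely many $M$, at least $M$ integers $n$ satisfy $f(n)\geq cM^{-3/4}(\log M)^\theta$.
\end{pro}

\begin{proof}
The sequence $f(n)^{4/3}=a(n)^{4/3}/n$ tends to zero, so we may rearrange its positive terms as $b_1\geq b_2\geq\cdots$. If the proposition is false, then $b_M=o\big((\log M)^{\kappa-1}/M\big)$, and therefore
$$
B(y):=\sum_{n\leq y}\frac{a(n)^{4/3}}n\leq\sum_{M\leq y}b_M=o\big((\log y)^\kappa\big)\qquad(y\to\infty).
$$
By partial summation, as $\sigma\to0^+$,
\begin{equation}\label{Eq:Small}
\sum_{n\geq1}\frac{a(n)^{4/3}}{n^{1+\sigma}}=\sigma\int_1^\infty\frac{B(y)}{y^{1+\sigma}}\,dy=o(\sigma^{-\kappa}).
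\end{equation}
On the other hand, the squarefree $n$ contribute $\prod_p\big(1+a(p)^{4/3}p^{-1-\sigma}\big)$ to this series. For odd $p$, the number $a(p)^{4/3}$ equals $\kappa$ in the divisor case and $\kappa(1+\chi(p))$ in the circle case, where $\chi$ is the non-principal character modulo $4$. The product is therefore $\asymp\zeta(1+\sigma)^\kappa$ in the first case and $\asymp\big(\zeta(1+\sigma)L(1+\sigma,\chi)\big)^\kappa$ in the second. Since $L(1,\chi)=\pi/4$, it is $\asymp\sigma^{-\kappa}$ in both, which contradicts \eqref{Eq:Small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Omega}]
Take a large $M$ as in Proposition \ref{Pro:Large}, and let $\M$ consist of $M$ of the integers it provides. Set
$$
k=50M,\qquad Y=(3/2)^k,\qquad N=5^k.
$$
Since $f(n)\leq2n^{-1/4}$, the elements of $\M$ are $O(M^3)$, and so they are at most $N$. Let $t$ be the point given by Theorem \ref{Thm:Box}. As $16^{1/50}<1.06$, we have
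\begin{equation}\label{Eq:Range}
1.5^k\leq t\leq4.8^k,
\end{equation}
and \eqref{Eq:E} applies because $4.8^{1.02}<5<1.5^4$. Moreover,
$$
\left(\frac23\right)^k\sum_{n\leq N}f(n)\ll\left(\frac23\right)^kN^{1/4}\log N\ll k\left(\frac{80}{81}\right)^{k/4}\ll1.
$$
It follows that
$$
E(t)\geq\frac13\sum_{m\in\M}f(m)-O(1)\geq\frac c3M^{1/4}(\log M)^\theta-O(1).
$$
Put $x=t^2$. By \eqref{Eq:Range} we have $\log x\asymp M$. Hence $\Delta(x)$ in the divisor case, and $-P(x)$ in the circle case, exceeds a fixed positive multiple of $(x\log x)^{1/4}(\log_2x)^\theta$. Since $x\to\infty$ with $M$, both assertions are proved.
\end{proof}

\begin{rem}
The argument of \cite{Lam} also locates such a large value in $[X,X^6]$ for every large $X$. Ours locates one in $[X,X^4]$ if we use the prime number theorem modulo $4$. By \eqref{Eq:Range}, it suffices to show that Proposition \ref{Pro:Large} holds for all large $M$.

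Let $\mathcal P$ be the set of primes with $a(p)=2$, let $z=2^{4/3}$, and let $y$ be large. Give the weight $w(m)=a(m)^{4/3}/m$ to each squarefree $m$ composed of primes $p\leq y^{1/12}$ from $\mathcal P$. By Mertens' estimates, the total weight is $\prod(1+z/p)\asymp(\log y)^\kappa$, and the weighted mean of $\log m$ is $\sum z\log p/(p+z)\leq\frac14\log y$, where $p$ runs over these primes. So the integers $m\leq\sqrt y$ carry at least half of the weight. For each of them $\sqrt y\leq yw(m)\ll y$, and there are $\gg yw(m)/\log y$ primes $q\in\mathcal P$ with $y^{1/12}<q\leq yw(m)$. The products $mq$ are distinct, they satisfy $f(mq)^{4/3}=zw(m)/q\geq1/y$, and their number is $\gg y(\log y)^{\kappa-1}$. The claim follows on taking $y=CM(\log M)^{1-\kappa}$ with a large constant $C$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BaRa} R. Balasubramanian and K. Ramachandra, \emph{On the number of integers $n$ such that $nd(n)\leq x$}, Acta Arith. \textbf{49} (1988), 313--322.

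\bibitem{Haf} J. L. Hafner, \emph{New omega theorems for two classical lattice point problems}, Invent. Math. \textbf{63} (1981), 181--186.

\bibitem{Har} G. H. Hardy, \emph{On Dirichlet's divisor problem}, Proc. London Math. Soc. (2) \textbf{15} (1916), 1--25.

\bibitem{Iv1} A. Ivi\'c, \emph{The Riemann zeta-function}, John Wiley \& Sons, New York, 1985.

\bibitem{Iv2} A. Ivi\'c, \emph{A note on the Laplace transform of the square in the circle problem}, Studia Sci. Math. Hungar. \textbf{37} (2001), 391--399; arXiv:math/0312255.

\bibitem{KMF} T. Kamae and M. Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. \textbf{31} (1978), 335--342.

\bibitem{KaMa} N. Karak and K. Mahatab, \emph{Omega bounds for the Piltz divisor problem}, arXiv:2609.33820.

\bibitem{Lam} Y. Lamzouri, \emph{Sharp omega results for the divisor and circle problems}, arXiv:2605.21476.

\bibitem{Ma} K. Mahatab, \emph{Omega results for the divisor and circle problems using the resonance method}, arXiv:2504.17032.

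\bibitem{Sound} K. Soundararajan, \emph{Omega results for the divisor and circle problems}, Int. Math. Res. Not. (2003), no. 36, 1987--1998.

\bibitem{Sour} A. Sourmelidis, \emph{An additive application of the resonance method}, arXiv:2411.14221.

\end{thebibliography}

\end{document}
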